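\documentclass[reprint,twocolumn,aps,prd]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Sb}{\bar{\Sigma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\result}[2]{\par\smallskip\noindent\textbf{Result #1.} \emph{#2}\par\smallskip}
\begin{document}
\title{Uniqueness of general relativity as an extended canonical gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The action principle and the general principle of relativity fix the
way in which the connection enters a covariant Hamiltonian theory of gravity.
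They leave the \emph{free-field Hamiltonian\/} undetermined, which has so far been chosen by hand.
Here this Hamiltonian is derived, starting from an \emph{arbitrary\/} invariant function
of the metric and of the momenta of a metric-compatible connection with torsion.
Two requirements on wave propagation suffice.
The first is that, in a prescribed metric, all transverse polarizations of the
gauge field can travel along the light cone.
It forces the Hamiltonian to be exactly \emph{quadratic}, with four free constants.
The second is the causality of the coupled system of metric and connection.
On an arbitrary Einstein space, the characteristic polynomial of the torsion modes is found in
closed form as a product of two Fresnel quartics.
Unless one combination of the constants vanishes, these modes have \emph{spacelike\/} wave
fronts wherever the Weyl curvature is weak but nonzero.
The scale-invariant Hamiltonian and the quadratic-plus-linear Hamiltonian proposed earlier
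both violate causality.
Exactly one form remains.
It contracts the momentum with its \emph{double dual}, and its canonical equations
are Einstein's vacuum equations.
\end{abstract}
\maketitle

\section{\label{sec:intro}Introduction}
A gauge theory is built in two steps.
First, the demand for \emph{local\/} form-invariance introduces a gauge field and fixes its coupling.
Then a term must be added that governs the dynamics of the \emph{free\/} gauge field.
Since any invariant function may serve for this purpose, the second step needs
information beyond the symmetry~\cite{utiyama56}.
In gravity the freedom is particularly large, because the gauge indices of the curvature
can be contracted with its space-time indices.

Struckmeier~\cite{struckmeier15} carried out the first step by means of
extended canonical transformations.
He added a free-field term quadratic in the momenta of the connection, obtained the square
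of the curvature tensor as the Lagrangian, and concluded that this theory is unique.
The later covariant canonical gauge theory of gravity~\cite{struckmeier17}
acknowledges that the free-field term is a matter of choice.
It shows that a nondegenerate quadratic term must be \emph{present\/} if the Legendre
transformation is assumed to be regular.
This neither excludes higher powers nor selects one of the quadratic invariants.
The Hamiltonians studied in this framework have thus been polynomial
ans\"atze~\cite{struckmeier17,benisty18,vasak23}.
The standard one yields the Einstein-Cartan Lagrangian plus the squared curvature
tensor, a combination considered earlier by Fairchild~\cite{fairchild77}.
Einstein spaces cannot decide among the quadratic invariants, as they solve the field
equations of a large family of them~\cite{vassiliev02}.

Wave propagation offers a sharper test.
For quadratic Poincar\'e gauge theories, the flat-space spectrum~\cite{sezgin80} and
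sufficient conditions for hyperbolicity~\cite{dimakis89} are known.
Chen, Nester, and Yo~\cite{chen98,yo02} related field-dependent constraints to acausal modes
of the Velo-Zwanziger type~\cite{velo69}.
In particular, Ref.~\cite{yo02} found bifurcating constraints for coupled $0^{-}$ and $2^{-}$ modes.
Nikiforova, Randjbar-Daemi, and Rubakov~\cite{nikiforova09} reduced the torsion perturbations
of a different model on Einstein spaces to a massive tensor field with a Weyl-dependent mass term.
Speziale~\cite{speziale10} showed that a Lorentz connection with a potential for its
conjugate two-form describes \emph{two\/} metrics, one for each chirality.
The last two ideas will be used below.

In this paper, the free-field Hamiltonian is determined from two requirements on wave propagation.
Neither a polynomial form, nor a regular Legendre transformation,
nor a correspondence with Einstein's theory is assumed.
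All three are consequences.
The second requirement is evaluated through the exact characteristic polynomial of the
quadratic-plus-linear theory on Einstein spaces of any Petrov type, which does not appear
to have been obtained before.

The class of Hamiltonians and the two requirements are specified in Sec.~\ref{sec:setup}.
The first requirement is solved in Sec.~\ref{sec:quad}, and the field equations of the
resulting family are set up in Sec.~\ref{sec:feq}.
Their wave fronts are worked out in Sec.~\ref{sec:pert}, which leads to the
uniqueness statement of Sec.~\ref{sec:unique}.
The longer calculations are given in the appendices.

\section{\label{sec:setup}Form-invariant Hamiltonians in vacuum}
\subsection{Action functional, canonical equations}
Space-time is four-dimensional with signature $(-,+,+,+)$.
The canonical transformation formalism leads to the action~\cite{struckmeier17}
\begin{equation}\label{eq:action}
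S=\!\int\!\left(\pi^{\alpha\beta\mu}g_{\alpha\beta;\mu}
-\tfrac12 q_{\eta}{}^{\alpha\xi\beta}R^{\eta}{}_{\alpha\xi\beta}-\HC\right)\!\sqrt{-g}\,\dd^{4}x,
\end{equation}
where $\pi$ and $q$ are the momenta of the metric and of the connection, and $R$ is the curvature tensor.
As in Ref.~\cite{struckmeier15}, the free-field Hamiltonian $\HC$ depends on $q$ and the metric only.
Then $\pi$ is a multiplier that enforces metric compatibility, while the torsion remains free.
The multiplier drops out if the fields are represented by an orthonormal coframe $e^{a}$
and a Lorentz connection $\omega^{ab}$.
The tensor $R$ is skew-symmetric in both index pairs, and $q$ is taken from the same
$36$-dimensional space.

Form-invariance under all coordinate transformations, reflections included,
means that $\HC(q)$ is an $O(1,3)$-invariant function of the frame components of $q$.
Apart from this, $\HC$ is only assumed to be of class $C^{3}$.

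The following notation will be used:
\begin{align}
\langle q,R\rangle&=\tfrac14 q_{\alpha\beta\mu\nu}R^{\alpha\beta\mu\nu},\nonumber\\
\II_{\alpha\beta\mu\nu}&=g_{\alpha\mu}g_{\beta\nu}-g_{\alpha\nu}g_{\beta\mu},\nonumber\\
(\DC q)_{\alpha\beta\mu\nu}&=-\tfrac14\epsilon_{\alpha\beta\rho\sigma}
\epsilon_{\mu\nu\kappa\lambda}\,q^{\rho\sigma\kappa\lambda}.
\label{eq:notation}
\end{align}
The double dual $\DC$ is a symmetric involution with $\DC\II=\II$.
It defines the orthogonal parts $q_{\pm}=\tfrac12(q\pm\DC q)$.
Furthermore $\langle\II,\II\rangle=6$, and $2\langle\II,R\rangle$ is the scalar curvature.

Varying $q$ and $\omega$ gives the canonical equations
\begin{equation}\label{eq:caneq}
R=-\tfrac12\HC^{\prime}(q),\qquad D{*q^{ab}}=0.
\end{equation}
Here $\HC^{\prime}$ is the gradient with respect to $\langle\,,\rangle$, $D$ is the
covariant exterior derivative, and $*$ acts on the second index pair.
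Varying the coframe adds an algebraic equation.

\subsection{Requirements on wave propagation}
Let the coframe first be a prescribed smooth field.
Suppose that $\omega$, $\partial\omega$, and $q$ are continuous across a hypersurface with normal
covector $k$, and that the next derivatives jump,
$[\partial_{\mu}R]=k_{\mu}\delta R$ and $[\partial_{\mu}q]=k_{\mu}\delta q$.
Then $\delta R^{ab}=k\wedge v^{ab}$ with polarization covectors $v^{ab}$, and
Eqs.~(\ref{eq:caneq}) impose the jump conditions
\begin{equation}\label{eq:jump}
\delta R=-\tfrac12\HC^{\prime\prime}(q)\,\delta q,\qquad
\delta q^{\alpha\beta\mu\nu}k_{\nu}=0.
\end{equation}
Maxwell and Yang-Mills fields admit all transverse polarizations on null hypersurfaces,
whatever the background field strength.
The same is demanded of the gravitational gauge field.
\begin{itemize}
\item[(L)] \emph{Light-like gauge waves.}
For every $q$, every null $k$, and all $v^{ab}$ orthogonal to $k$,
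Eqs.~(\ref{eq:jump}) have a solution $\delta q$.
\end{itemize}
The second requirement concerns the full system, in which the coframe is varied as well.
\begin{itemize}
\item[(C)] \emph{Causality.}
The field equations possess solutions, and each smooth solution has the following property.
If a sufficiently differentiable solution of the linearized equations is given near a point $p$
and vanishes on the past side of a spacelike hypersurface through $p$,
then it is pure gauge in a neighborhood of $p$.
\end{itemize}
``Pure gauge'' refers to infinitesimal diffeomorphisms and local Lorentz transformations.

\section{\label{sec:quad}General Hamiltonian with light-like gauge waves}
The two-forms $k\wedge v$ with $k$ null and $v$ orthogonal to $k$ include
$(e^{0}\pm e^{i})\wedge e^{j}$ for $i\neq j$, and hence span all two-forms.
By (L), the Hessian $\HC^{\prime\prime}(q)$ is therefore surjective, and thus invertible.
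Near every $q$, the Legendre transform
\begin{equation}\label{eq:legendre}
\LC(R)=-2\langle q,R\rangle-\HC(q)
\end{equation}
then exists and is of class $C^{3}$, with $\delta q=-\tfrac12\LC^{\prime\prime}\delta R$.

Let $I,J,K=1,\ldots,6$ label the first index pair, so that $R$ consists of six two-forms $R^{I}$.
Each block $C$ of $\LC^{\prime\prime}$ with fixed $I,J$ is a linear map of two-forms.
Applying (L) to a jump with a single nonzero $\delta R^{J}$ yields
\begin{equation}\label{eq:block}
k^{\nu}\,[C(k\wedge v)]_{\mu\nu}=0\quad\text{for}\quad k^{2}=k\cdot v=0.
\end{equation}
According to Appendix~\ref{app:null}, $C$ then acts on self-dual two-forms as
multiplication by a complex number.
Equivalently, it is a real combination of the identity and the Hodge star.

Let $\zeta^{I}_{i}$, $i=1,2,3$, be the complex components of the self-dual part of $R^{I}$
in an orthonormal basis.
The property just found reads
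\begin{equation}\label{eq:hessian}
\frac{\partial^{2}\LC}{\partial\zeta^{I}_{i}\,\partial\zeta^{J}_{j}}=\tau_{IJ}\,\delta_{ij},\qquad
\frac{\partial^{2}\LC}{\partial\zeta^{I}_{i}\,\partial\bar{\zeta}^{J}_{j}}=0,
\end{equation}
where $\tau_{IJ}$ may still depend on $R$.
The second equation shows that $\tau_{IJ}$ does not depend on $\bar{\zeta}$.
The symmetry of third derivatives requires
\begin{equation}
\frac{\partial\tau_{IJ}}{\partial\zeta^{K}_{l}}\,\delta_{ij}=
\frac{\partial\tau_{KJ}}{\partial\zeta^{I}_{i}}\,\delta_{lj}.
\end{equation}
Choosing $i=j\neq l$ shows that $\tau_{IJ}$ does not depend on $\zeta$ either.
Hence $\LC^{\prime\prime}$, and with it $\HC^{\prime\prime}$, is locally constant.
It follows that $\HC$ is a polynomial of degree two.

Each homogeneous part of this polynomial is $O(1,3)$-invariant.
The linear part is thus a multiple of $\langle\II,q\rangle$.
For the quadratic part, write the blocks of $\LC^{\prime\prime}$ as $s_{IJ}+t_{IJ}\,*$.
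Both $s$ and $t$ are bilinear forms on skew-symmetric index pairs that are invariant under
proper Lorentz transformations, hence combinations of $\II$ and $\epsilon$.
Since $*$ changes sign under reflections, $s\propto\II$ and $t\propto\epsilon$.
Consequently, $\LC^{\prime\prime}$ and $\HC^{\prime\prime}$ are invertible combinations
of the identity and $\DC$.

Conversely, for such a Hessian each $\delta q^{ab}$ is a combination of
forms $k\wedge v$ and $*(k\wedge v)$.
Both have zero contraction with $k$, so that (L) holds.
This proves the first result.

\result{1}{A form-invariant Hamiltonian satisfies \textup{(L)} if and only if
\begin{equation}\label{eq:family}
\HC=g_{+}\langle q_{+},q_{+}\rangle+g_{-}\langle q_{-},q_{-}\rangle+g_{1}\langle\II,q\rangle+g_{0}
\end{equation}
with real constants $g_{+}\neq0$, $g_{-}\neq0$, $g_{1}$, and $g_{0}$.}

\section{\label{sec:feq}Form-invariant Lagrangian, field equations}
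For the Hamiltonian~(\ref{eq:family}), the first canonical equation is
$R=-g_{+}q_{+}-g_{-}q_{-}-\tfrac12 g_{1}\II$.
Inserting it into Eq.~(\ref{eq:legendre}) gives
\begin{equation}\label{eq:lag}
\LC=\frac{1}{g_{+}}\langle R,\DC R\rangle+a\,\langle R_{-},R_{-}\rangle+b\,\langle\II,R\rangle+c,
\end{equation}
where
\begin{equation}\label{eq:abc}
a=\frac{1}{g_{+}}+\frac{1}{g_{-}},\quad b=\frac{g_{1}}{g_{+}},\quad
c=\frac{3g_{1}^{2}}{2g_{+}}-g_{0}.
\end{equation}
The first term is the Gauss-Bonnet density, which does not contribute to the field equations.
Modulo this density, the second term equals $\tfrac12 a\langle R,R\rangle$.

Scale invariance means $g_{1}=g_{0}=0$.
Thus (L) and scale invariance together do lead to the Lagrangian of Ref.~\cite{struckmeier15},
up to a constant factor and a surface term.
The Hamiltonian of that paper has $g_{+}=g_{-}=-1$.
The quadratic-plus-linear model of Ref.~\cite{struckmeier17} has $g_{+}=g_{-}$ and $g_{1}\neq0$,
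hence $ab\neq0$.

The field equations are simplest in Pleba\'nski's complex notation~\cite{plebanski77,krasnov11}.
A real skew-symmetric $B^{ab}$ is represented by the complex three-vector
$B^{i}=\tfrac12\epsilon_{ijk}B^{jk}+iB^{0i}$.
In this way $\omega^{ab}$, $R^{ab}$, and $e^{a}\wedge e^{b}$ become $A^{i}$, $F^{i}$, and $\Sigma^{i}$,
and the proper orthochronous Lorentz group becomes $SO(3,\mathbb{C})$.
With $\vol=e^{0}\wedge e^{1}\wedge e^{2}\wedge e^{3}$,
\begin{equation}\label{eq:sigma}
\Sigma^{i}\wedge\Sigma^{j}=2i\,\delta^{ij}\vol,\qquad\Sigma^{i}\wedge\Sb^{j}=0.
\end{equation}
The curvature defines two complex $3\times3$ matrices through
\begin{equation}\label{eq:MN}
F=M\Sigma+N\Sb,
\end{equation}
where the two terms represent $R_{+}$ and $R_{-}$.
Trace-free symmetric tensors are identified with Hermitian matrices as specified in
Appendix~\ref{app:feq}, and a hat denotes the trace-free part of a tensor.

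The equation $D\Sigma=0$ is equivalent to vanishing torsion.
In that case $M$ is symmetric, $4\tr M$ is the scalar curvature, and the trace-free part of $M$
is the Weyl tensor.
The matrix $N$ is then Hermitian and equals the trace-free Ricci tensor~\cite{krasnov11}.

With $\Herm B=\tfrac12(B+B^{\dagger})$, the variation carried out in Appendix~\ref{app:feq} yields
\begin{subequations}\label{eq:feq}
\begin{align}
D\big(b\,\Sigma-2a\,N\Sb\big)&=0,\label{eq:feq1}\\
\Herm\big[(b+2aM^{T})N\big]&=0,\label{eq:feq2}\\
b\,(M-M^{T})=0,\qquad b\re\tr M+c&=0.\label{eq:feq3}
\end{align}
\end{subequations}

For $b=0$, there is no solution unless $c=0$.
If $b=c=0$, then $A=0$ together with an \emph{arbitrary\/} coframe solves Eqs.~(\ref{eq:feq}).
The Minkowski metric can then be deformed at will in the future of a spacelike hypersurface,
both exactly and at linear order.
Requirement (C) therefore demands $b\neq0$, which rules out the scale-invariant theory.

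For $b\neq0$, define
\begin{equation}\label{eq:kappa}
\Lambda=-c/b,\qquad\kappa=2a/b.
\end{equation}
Every Einstein space $R_{\mu\nu}=\Lambda g_{\mu\nu}$ with its Levi-Civita connection
solves Eqs.~(\ref{eq:feq}), since it has $D\Sigma=0$, $N=0$, $M=M^{T}$, and $\tr M=\Lambda$.

\section{\label{sec:pert}Wave fronts on Einstein spaces}
Throughout this section $ab\neq0$, and the background is one of these Einstein spaces.
Its curvature enters through the complex symmetric matrices
\begin{equation}\label{eq:ZP}
Z=1+\kappa M,\qquad P=Z^{-1}.
\end{equation}
The eigenvalues $z_{i}$ of $Z$ are assumed to obey
\begin{equation}\label{eq:nonres}
z_{i}+\bar{z}_{j}\neq0\qquad\text{for all }i,j.
\end{equation}
The curvature will be called \emph{weak\/} at a point if the real matrix $\re Z$ is definite in some frame.
This is the case if, for some observer, the eigenvalues of the electric part of the Weyl tensor are
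smaller in modulus than $|1/\kappa+\Lambda/3|$.
Weak curvature implies~(\ref{eq:nonres}), because $Zv=zv$ gives
$\re z=v^{\dagger}(\re Z)v/v^{\dagger}v$.

\subsection{Decoupling of the linearized equations}
Consider first a torsion-free perturbation $\delta g=w$, $\delta e^{a}=\tfrac12w^{a}{}_{b}e^{b}$.
Denote the induced variations by $\Sigma^{\prime}[w]$, $A^{\prime}[w]$, $M^{\prime}[w]$,
and the variation of $R_{\mu\nu}-\Lambda g_{\mu\nu}$ by $E_{\mu\nu}[w]$.
Linearizing $D\Sigma=0$ and Eq.~(\ref{eq:MN}) gives the identities
\begin{align}
\Sigma^{\prime}[w]&=\tfrac14w^{\alpha}{}_{\alpha}\,\Sigma+\hat{w}\,\Sb,\nonumber\\
0&=D\Sigma^{\prime}[w]+\big[A^{\prime}[w],\Sigma\big],\nonumber\\
DA^{\prime}[w]&=M^{\prime}[w]\,\Sigma+\hat{E}[w]\,\Sb+M\,\Sigma^{\prime}[w].
\label{eq:riem-id}
\end{align}
Here $M^{\prime}[w]$ is symmetric with trace $\tfrac14E^{\alpha}{}_{\alpha}[w]$.
The identities remain true for \emph{complex\/} $w$ if $\Sigma^{\prime}$, $A^{\prime}$,
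$M^{\prime}$, and $E$ are extended complex-linearly.
The complex-linear map $\delta A\mapsto[\delta A,\Sigma]$ is injective, which expresses
the uniqueness of the Levi-Civita connection.

Now consider a general perturbation.
After a local Lorentz transformation, $\delta\Sigma=\sigma\Sigma+h\Sb$ with $\sigma$ real
and $h$ Hermitian (Appendix~\ref{app:feq}).
There is exactly one complex symmetric tensor $w=w_{1}+i\chi$, with $w_{1}$ and $\chi$ real, such that
\begin{equation}\label{eq:w-def}
\Sigma^{\prime}[w]=\delta\Sigma-\kappa\,\delta N\,\Sb.
\end{equation}
As $\sigma$ is real, $\chi$ is trace-free.
The linearization of Eq.~(\ref{eq:feq1}) is
$D\Sigma^{\prime}[w]+[\delta A,\Sigma]=0$, hence $\delta A=A^{\prime}[w]$.
The linearization of Eq.~(\ref{eq:MN}) is
\begin{displaymath}
D\delta A=\delta M\,\Sigma+\delta N\,\Sb+M\big(\Sigma^{\prime}[w]+\kappa\,\delta N\,\Sb\big).
\end{displaymath}
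Comparison with Eqs.~(\ref{eq:riem-id}) yields
\begin{equation}\label{eq:dMdN}
\delta M=M^{\prime}[w],\qquad Z\,\delta N=\hat{E}[w_{1}]+i\hat{E}[\chi].
\end{equation}
Thus $\delta M$ is automatically symmetric.
The remaining equations, $\re\tr\delta M=0$ and $\Herm(Z\,\delta N)=0$, together state that
$E[w_{1}]=0$.
Then $\delta N=iP\hat{E}[\chi]$, and the $\Sb$ component of Eq.~(\ref{eq:w-def}) becomes
\begin{equation}\label{eq:h}
h=\hat{w}_{1}+i\chi+i\kappa P\hat{E}[\chi].
\end{equation}
This matrix is Hermitian if and only if
\begin{equation}\label{eq:chi}
\chi=\KC\hat{E}[\chi],\qquad\KC Y\equiv-\kappa\Herm(PY).
\end{equation}
All steps can be reversed: given $w_{1}$ and $\chi$, one defines $h$ by Eq.~(\ref{eq:h}),
$\sigma$ as a quarter of the trace of $w_{1}$, and $\delta A=A^{\prime}[w]$.

\result{2}{Modulo local Lorentz transformations, the solutions of the linearized field equations
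correspond one-to-one to pairs $(w_{1},\chi)$.
Here $w_{1}$ solves the linearized Einstein equations, and $\chi$ is a real trace-free
symmetric tensor that solves Eq.~(\ref{eq:chi}).}

The operator $\KC$ on Hermitian matrices has the eigenvalues
$-\tfrac12\kappa\,(1/z_{i}+1/\bar{z}_{j})$, and is invertible by~(\ref{eq:nonres}).
Since $N=0$ in the background, $\delta N=iP\KC^{-1}\chi$ is gauge invariant.
A solution with $\chi\neq0$ is therefore never pure gauge.

\subsection{Characteristic polynomial}
The second-order part of Eq.~(\ref{eq:chi}) is degenerate because $E$ annihilates
$\nabla_{(\mu}\xi_{\nu)}$.
As in Ref.~\cite{nikiforova09}, a Stueckelberg field is introduced to deal with this.
On an Einstein space,
\begin{align}
E_{\mu\nu}[\psi]&=E^{\mathrm{red}}_{\mu\nu}[\psi]+\nabla_{(\mu}V_{\nu)},\nonumber\\
E^{\mathrm{red}}_{\mu\nu}[\psi]&=-\tfrac12\Box\psi_{\mu\nu}-R_{\mu\alpha\nu\beta}\psi^{\alpha\beta},\nonumber\\
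V_{\nu}&=\nabla^{\mu}\psi_{\mu\nu}-\tfrac12\nabla_{\nu}\psi^{\alpha}{}_{\alpha},
\label{eq:Ered}
\end{align}
and the Bianchi identity
$\nabla^{\mu}E_{\mu\nu}=\tfrac12\nabla_{\nu}E^{\alpha}{}_{\alpha}$ holds for every symmetric $\psi$.

Fix a timelike vector field $T$.
For a symmetric tensor $\psi$, a covector $\xi$, and a scalar $f$, put
\begin{equation}\label{eq:stueck}
\chi_{\mu\nu}=\psi_{\mu\nu}+2\nabla_{(\mu}\xi_{\nu)},\quad
Y=\KC^{-1}\hat{\chi},\quad\varphi=T^{\mu}\partial_{\mu}f,
\end{equation}
and consider the second-order system of $15$ equations in $15$ unknowns
\begin{subequations}\label{eq:aux}
\begin{align}
E^{\mathrm{red}}_{\mu\nu}[\psi]&=Y_{\mu\nu}+\varphi\,g_{\mu\nu},\label{eq:aux1}\\
\nabla^{\mu}Y_{\mu\nu}&=\partial_{\nu}\varphi,\label{eq:aux2}\\
T^{\mu}\partial_{\mu}\chi^{\alpha}{}_{\alpha}&=0.\label{eq:aux3}
\end{align}
\end{subequations}
Locally, every solution of Eq.~(\ref{eq:chi}) arises from this system.
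To see this, choose $\xi$ such that $V=0$, and $f$ such that
$\varphi=\tfrac14E^{\alpha}{}_{\alpha}[\chi]$.

Conversely, let a solution of Eqs.~(\ref{eq:aux}) vanish on one side of a spacelike hypersurface.
Equations~(\ref{eq:aux1}) and~(\ref{eq:aux2}) turn the Bianchi identity into
$(\Box+\Lambda)V_{\nu}=0$, so that $V=0$ near the hypersurface.
Equation~(\ref{eq:aux3}) gives $\chi^{\alpha}{}_{\alpha}=0$.
Hence $E[\chi]=E[\psi]=Y+\varphi g$, and $\chi$ solves Eq.~(\ref{eq:chi}).

Second derivatives of $\psi$ occur only in Eq.~(\ref{eq:aux1}), and those of $\xi$ and $f$ only
in the other two equations.
Up to a numerical factor, the determinant of the principal symbol is thus
\begin{equation}\label{eq:det}
(k^{2})^{10}\,(T\cdot k)^{2}\,\Delta(k).
\end{equation}
The factor $(T\cdot k)^{2}$ is an artifact of the parametrization.
The factor $\Delta$ is the determinant of the map
\begin{equation}\label{eq:five}
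(\xi,\varphi)\mapsto\big(k^{\mu}(\KC^{-1}\hat{\eta})_{\mu\nu}-k_{\nu}\varphi,\;k\cdot\xi\big),
\end{equation}
with $\eta_{\mu\nu}=2k_{(\mu}\xi_{\nu)}$.
It is a Lorentz scalar and a homogeneous polynomial of degree eight in $k$.

It suffices to evaluate $\Delta$ for unit timelike $k$, in a frame with $k=e^{0}$.
Expanding along the last row and column leaves the determinant of the $3\times3$ map
$\xi_{i}\mapsto(\KC^{-1}\eta)_{0i}$.
The tensor components $(0i)$ correspond to the imaginary part of a Hermitian matrix, and the
other six to its real part (Appendix~\ref{app:feq}).
Thus $\Delta$ is, up to a sign, a principal minor of $\KC^{-1}$.
By Jacobi's identity, this equals the complementary minor of $\KC$ divided by $\det\KC$.

The complementary block of $\KC$ acts on real symmetric matrices $Y$ as
\begin{equation}
Y\mapsto-\tfrac12\kappa\,(XY+YX),\qquad X=\re P.
\end{equation}
If $x_{i}$ are the eigenvalues of $X$, the block has the eigenvalues
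$-\tfrac12\kappa(x_{i}+x_{j})$, $i\le j$.
Therefore
\begin{equation}\label{eq:rest}
\Delta(e^{0})=\pm\frac{\kappa^{6}}{8\det\KC}\,\det X\,\det(\tr X-X),
\end{equation}
with a prefactor that does not depend on the frame.

Both determinants have a familiar meaning.
For a complex symmetric $Q$, consider the electromagnetic medium with Lagrangian
$\tfrac12\re[(\mathbf{E}+i\mathbf{B})^{T}Q\,(\mathbf{E}+i\mathbf{B})]$.
The symbol of its equation for the potential is a symmetric $4\times4$ matrix,
quadratic in $k$, that annihilates $k$.
Its adjugate is proportional to $k\otimes k\;\GC_{Q}(k)$, which defines the \emph{Fresnel quartic\/}
$\GC_{Q}$~\cite{obukhov00}.
For $k=e^{0}$ there is no magnetic field, so that $\GC_{Q}$ can be normalized to
$\GC_{Q}(e^{0})=\det\re Q$ in every frame.
Polynomials that agree for all timelike $k$ are identical, and Eq.~(\ref{eq:rest})
gives the following.

\result{3}{At every point of an Einstein space where~(\ref{eq:nonres}) holds,
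\begin{equation}\label{eq:factor}
\Delta(k)\propto\GC_{P}(k)\;\GC_{\tr P-P}(k),
\end{equation}
with a nonzero factor that is independent of $k$.}

If the Weyl tensor vanishes, then $P$ is a multiple of the unit matrix and
$\Delta\propto(k^{2})^{4}$.
Linearization about a space of constant curvature thus reveals no deviation from the light cone.

\subsection{\label{sec:fronts}Spacelike wave fronts}
Let the background be real-analytic, and choose $T$ analytic.
Suppose that at a point $p$ a timelike covector $k$ is a \emph{simple\/} zero of $\Delta$, that is,
$\Delta=0$ and $\partial\Delta/\partial k\neq0$.
It is then a simple zero of the determinant~(\ref{eq:det}) as well.

Appendix~\ref{app:goursat} provides a function $u$ with $u(p)=0$ and $\dd u(p)=k$, and
for each large integer $n$ a $C^{n-1}$ solution of Eqs.~(\ref{eq:aux}) near $p$.
This solution vanishes for $u\le0$, and for $u\geq0$ it is
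\begin{displaymath}
(\psi,\xi,f)=u^{n}\big[(\psi_{*},\xi_{*},f_{*})+O(u)\big].
\end{displaymath}
At $p$, the leading coefficient spans the kernel of the principal symbol.
Since $k^{2}\neq0$ and $T\cdot k\neq0$, one has $\psi_{*}=0$ and $\xi_{*}\neq0$ there.
The coefficient of $u^{n-1}$ in $\chi$ is then $2n\,k_{(\mu}\xi_{*\nu)}\neq0$.

The hypersurface $u=0$ is spacelike near $p$, and the sign of $k$ can be chosen such that
$u<0$ is its past side.
As shown above, $\chi$ solves Eq.~(\ref{eq:chi}).
With $w_{1}=0$, Result~2 turns it into a solution of the linearized field equations that
vanishes in the past but is not pure gauge in any neighborhood of $p$.
\emph{A simple timelike zero of $\Delta$ thus violates\/} (C).

Such a zero exists whenever the curvature is weak and the Weyl tensor is nonzero.
In that case $P$ is not a multiple of the unit matrix, and
$\re P=P(\re Z)P^{\dagger}$ is definite in some frame.
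Appendix~\ref{app:root} then gives a frame in which the eigenvalues of $X$ are
$0,x_{2},x_{3}$ with $x_{2}x_{3}>0$, and in which $\det X$ has a nonzero derivative under a boost.
In this frame
\begin{displaymath}
\det(\tr X-X)=x_{2}x_{3}(x_{2}+x_{3})\neq0.
\end{displaymath}
By Eq.~(\ref{eq:rest}), its covector $e^{0}$ is a simple zero of $\Delta$.

\result{4}{Let $ab\neq0$, and let $p$ be a point of an analytic Einstein space at which the curvature
is weak and the Weyl tensor does not vanish.
Then there are solutions of the linearized field equations, of arbitrarily high finite differentiability,
whose gauge-invariant wave front is a spacelike hypersurface through $p$.}

This holds for either sign of $\kappa$, however small $|\kappa|$ is.
For $\Lambda=0$ it applies, for instance, throughout the far zone of the Kerr metric.

\subsection{\label{sec:schw}Schwarzschild--(anti-)de Sitter background}
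In the static frame of the Schwarzschild--(anti-)de Sitter metric with mass parameter $m>0$,
\begin{equation}
M=\frac{\Lambda}{3}+\frac{m}{r^{3}}\diag(2,-1,-1),
\end{equation}
the first axis being radial.
A real matrix $Q=\diag(Q_{1},Q_{2},Q_{2})$ describes a uniaxial medium whose permittivity and inverse
permeability both equal $Q$.
With frequency $\omega$, radial and tangential wave numbers $k_{r}$ and $k_{\perp}$,
and $s=k_{r}^{2}-\omega^{2}$, its Fresnel quartic is
\begin{displaymath}
\GC_{Q}=Q_{2}\,(Q_{1}s+Q_{2}k_{\perp}^{2})\,(Q_{2}s+Q_{1}k_{\perp}^{2}).
\end{displaymath}
Equation~(\ref{eq:factor}) therefore splits into four cones
$\omega^{2}=k_{r}^{2}+v^{2}k_{\perp}^{2}$, with
\begin{equation}\label{eq:speeds}
v^{2}=\left(\frac{1+2\varepsilon}{1-\varepsilon}\right)^{\!\pm1}\!,\qquad
v^{2}=\left(\frac{2+4\varepsilon}{2+\varepsilon}\right)^{\!\pm1}\!,
\end{equation}
where $\varepsilon=\kappa m/[(1+\kappa\Lambda/3)\,r^{3}]$.
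The speeds come in reciprocal pairs.
For $-\tfrac12<\varepsilon<1$, two of the four exceed the speed of light.
For $\varepsilon>1$ or $\varepsilon<-\tfrac12$, the first pair is negative, and tangential
wave vectors have imaginary frequencies.

One value of the coupling needs separate attention.
If $1+\kappa\Lambda/3=0$, then $Z$ is trace-free and the curvature is never weak.
Yet $Z\propto\diag(2,-1,-1)$ satisfies~(\ref{eq:nonres}), and the four cones have
$v^{2}=-2,\,-\tfrac12,\,4,\,\tfrac14$.
The covector with $k_{r}=0$ and $\omega=2k_{\perp}\neq0$ is timelike and lies on exactly one of them.
It is a simple zero of $\Delta$, so that Sec.~\ref{sec:fronts} applies again.

\section{\label{sec:unique}The unique causal Hamiltonian}
Let $\HC$ satisfy (L) and (C).
By Result~1 it has the form~(\ref{eq:family}), and by Sec.~\ref{sec:feq} it has $b\neq0$.
Suppose that $a\neq0$.
If $1+\kappa\Lambda/3\neq0$, a Schwarzschild--(anti-)de Sitter solution of sufficiently small
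positive mass has points to which Result~4 applies.
The remaining case was treated in Sec.~\ref{sec:schw}.
Either way (C) fails.
Hence $a=0$, which means $g_{-}=-g_{+}$.

Conversely, let $a=0$ and $b\neq0$.
Equation~(\ref{eq:feq1}) then removes the torsion.
The matrix $N$ is Hermitian, so that Eq.~(\ref{eq:feq2}) gives $N=0$, while
Eq.~(\ref{eq:feq3}) gives $\tr M=\Lambda$.
These are Einstein's equations.

To verify (C), let $E[w]=0$ with $w=0$ in the past of a spacelike hypersurface.
Solving a wave equation with zero data gives a $\xi$ for which
$\psi_{\mu\nu}=w_{\mu\nu}-2\nabla_{(\mu}\xi_{\nu)}$ has $V=0$.
Then $E^{\mathrm{red}}[\psi]=0$ with zero data, so that $\psi=0$ near the hypersurface
and $w$ is pure gauge.
This completes the proof of the main result.

\result{5}{A form-invariant $C^{3}$ Hamiltonian $\HC(q)$ in the action~(\ref{eq:action})
satisfies \textup{(L)} and \textup{(C)} if and only if
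\begin{equation}\label{eq:final}
\HC=g_{+}\langle q,\DC q\rangle+g_{1}\langle\II,q\rangle+g_{0},\qquad g_{+}g_{1}\neq0.
\end{equation}
Its field equations are equivalent to vanishing torsion and $R_{\mu\nu}=\Lambda g_{\mu\nu}$.}

Comparing Eq.~(\ref{eq:lag}) with the Einstein-Hilbert Lagrangian identifies
\begin{equation}
8\pi G=\frac{g_{+}}{g_{1}},\qquad\Lambda=\frac{g_{0}g_{+}}{g_{1}}-\frac32\,g_{1}.
\end{equation}
The third constant only multiplies the Gauss-Bonnet surface term.

\section{Conclusions}
The extended canonical formalism, supplemented by two requirements on wave propagation,
admits only the free-field Hamiltonian~(\ref{eq:final}).
The uniqueness and the quadratic form asserted in Ref.~\cite{struckmeier15} can thus both
be proved, but with a different contraction of the momenta and with a linear term.
In detail:
\begin{enumerate}
\item Requirement (L) alone implies that the Legendre transformation is regular and that no
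power beyond the second occurs.
Up to a surface term, it yields the family of quadratic-plus-linear Lagrangians
that was previously postulated.
\item The linear term is indispensable.
Without it, the field equations do not determine the evolution of the metric.
\item If both the linear term and the squared curvature tensor are present, the perturbations of
an Einstein space split into Einstein's modes and one trace-free tensor field.
The new characteristics are given by Eq.~(\ref{eq:factor}) and include spacelike wave fronts.
\item The surviving theory is general relativity.
The absence of torsion in vacuum is a consequence of the field equations.
\item Neither requirement can be omitted.
For (C) this follows from Result~1.
For (L), note that a small multiple of the squared scalar curvature may be added to the
final Lagrangian without changing its vacuum solutions~\cite{ferraris94}.
\item The results concern the vacuum theory with a metric-compatible connection
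and a parity-even Hamiltonian $\HC(q)$.
An explicit dependence on the torsion or on the momentum of the metric is not covered,
nor is the fourth-order theory obtained by imposing zero torsion~\cite{benisty18}.
\end{enumerate}
The field equations were treated here as exact.
The splitting~(\ref{eq:speeds}) resembles the gravitational birefringence of light found by
Drummond and Hathrell~\cite{drummond80}.
As in that case, the conclusions on causality need not apply if the action is regarded only
as a low-energy approximation.

For $g_{0}=0$, the Lagrangian belonging to Eq.~(\ref{eq:final}) is that of MacDowell and
Mansouri~\cite{macdowell77}, whose formulation with an action quadratic in an auxiliary two-form
is known~\cite{smolin03}.
What has been added here is that, within the class considered, no other form is possible.

\appendix
\section{\label{app:null}LINEAR MAPS COMPATIBLE WITH NULL WAVES}
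The following argument is a variant of the known reduction of nonbirefringent
constitutive laws to a dilaton and an axion~\cite{laemmerzahl04}.
Extend $C$ in Eq.~(\ref{eq:block}) complex-linearly, so that $v$ may be complex.
In two-spinor notation, take $k=o_{A}\bar{o}_{A^{\prime}}$ and
$v=o_{A}\bar{\iota}_{A^{\prime}}$.
Then $k\wedge v$ is proportional to $o_{A}o_{B}\epsilon_{A^{\prime}B^{\prime}}$.
Write the image of the latter under $C$ as
$\phi_{AB}\epsilon_{A^{\prime}B^{\prime}}+\tilde{\phi}_{A^{\prime}B^{\prime}}\epsilon_{AB}$.
The symmetric spinors $\phi$ and $\tilde{\phi}$ are quadratic in $o$ and independent of $\bar{o}$.
Equation~(\ref{eq:block}) becomes
\begin{displaymath}
\phi_{AB}\,o^{B}\bar{o}_{A^{\prime}}+
\tilde{\phi}_{A^{\prime}B^{\prime}}\,\bar{o}^{B^{\prime}}o_{A}=0.
\end{displaymath}
This is a polynomial identity, so $o$ and $\bar{o}$ may be treated as independent.
Contraction with $\bar{o}^{A^{\prime}}$ gives $\tilde{\phi}=0$.
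Then $\phi_{AB}o^{B}=0$, hence $\phi_{AB}\propto o_{A}o_{B}$.

Thus $C$ preserves the three-dimensional space of self-dual forms, and every null element of
that space is an eigenvector.
The null cone is not contained in finitely many proper subspaces.
Therefore $C$ is a multiple of the identity on self-dual forms.
Being real, it acts on anti-self-dual forms by the conjugate number.

\section{\label{app:feq}EXPLICIT CALCULATION OF THE FIELD EQUATIONS}
The $16$ components of a coframe variation act on $\Sigma$ as
\begin{equation}\label{eq:dSigma}
\delta\Sigma=(\sigma+\vartheta)\Sigma+h\Sb,\qquad\delta\vol=2\sigma\,\vol.
\end{equation}
The real number $\sigma$ describes a dilatation, and the complex skew-symmetric matrix
$\vartheta$ a Lorentz transformation.
The matrix $h$ is Hermitian because $\Sigma^{i}\wedge\Sb^{j}=0$ is preserved.
It represents $\delta e^{a}=\tfrac12w^{a}{}_{b}e^{b}$ with $w$ symmetric and trace-free, that is,
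\begin{displaymath}
\delta(e^{a}\wedge e^{b})=\tfrac12\big(w^{a}{}_{c}\,e^{c}\wedge e^{b}+w^{b}{}_{c}\,e^{a}\wedge e^{c}\big).
\end{displaymath}
The map $w\mapsto h$ is the identification used in the text.
The same expression, with $w$ the trace-free Ricci tensor, is the part $R_{-}$ of a
Riemannian curvature.
The reflection $e^{0}\mapsto-e^{0}$ exchanges $\Sigma$ and $\Sb$ and thus conjugates $h$.
Hence the $w_{0i}$ correspond to $\im h$, and the other components to $\re h$.

For skew-symmetric tensors, $\tfrac12B_{ab}C^{ab}=\re(B^{i}C^{i})$.
This gives
\begin{align*}
\langle R_{+},R_{+}\rangle&=2\re\tr M^{T}M,\qquad\langle\II,R\rangle=2\re\tr M,\\
\langle R_{-},R_{-}\rangle&=2\re\tr N^{T}N.
\end{align*}
With $F_{-}=N\Sb$ and Eq.~(\ref{eq:sigma}), it follows that
$\langle R,\DC R\rangle\vol=\im(F^{i}\wedge F^{i})$, which is locally exact.
The rest of $\LC\,\vol$ is
\begin{align}
&\im\big(b\,\Sigma^{i}\wedge F^{i}-a\,F_{-}^{i}\wedge F_{-}^{i}\big)+c\,\vol\nonumber\\
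&\quad=\big(2b\re\tr M+2a\re\tr N^{T}N+c\big)\vol.
\label{eq:fourform}
\end{align}
Under a variation of $A$, the first line changes by
$\im[(b\Sigma-2aF_{-})^{i}\wedge D\delta A^{i}]$.
Since $\delta A$ is an arbitrary complex one-form, Eq.~(\ref{eq:feq1}) follows.

Under the variation~(\ref{eq:dSigma}), $F$ is fixed, so that
\begin{align*}
\delta M&=-M(\sigma+\vartheta)-N\bar{h},\\
\delta N&=-Mh-N(\sigma+\bar{\vartheta}).
\end{align*}
With $\bar{h}=h^{T}$ and $\tr(N^{T}N\bar{\vartheta})=0$, the second line of
Eq.~(\ref{eq:fourform}) changes by $2\,\vol$ times
\begin{align*}
&\sigma\,(b\re\tr M+c)-b\re\tr(M\vartheta)\\
&\qquad-\re\tr\big[(b+2aM^{T})N\bar{h}\big].
\end{align*}
As $\sigma$, $\vartheta$, and $h$ are independent, this yields
Eqs.~(\ref{eq:feq2}) and~(\ref{eq:feq3}).

\section{\label{app:root}EXISTENCE OF A SIMPLE TIMELIKE ZERO}
Let $P=X+iW$ be complex symmetric and not a multiple of the unit matrix.
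A change of frame replaces $P$ by $OPO^{T}$ with $O\in SO(3,\mathbb{C})$.
Assume that $X$ is definite in one frame.
After a change of the sign of $P$, if necessary, it is positive definite there.
All eigenvalues of $P$ then have positive real parts.
This has the following consequence in \emph{every\/} frame:
\begin{itemize}
\item[($\ast$)] No nonzero subspace of $\ker X$ is invariant under $W$.
\end{itemize}
Indeed, such a subspace would contain a real eigenvector of $W$, and $P$ would have an
eigenvalue with zero real part.
In particular, $X\neq0$ in every frame.

An infinitesimal boost $O=1+iJ$, with $J$ real and skew-symmetric, gives $\delta X=WJ-JW$.
For real vectors $v,v^{\prime}$,
\begin{equation}\label{eq:dX}
v^{T}\delta X\,v^{\prime}=(Wv)\cdot(Jv^{\prime})+(Jv)\cdot(Wv^{\prime}).
\end{equation}

\emph{Rank two.}
Let the unit vector $v$ span $\ker X$.
By ($\ast$), $Wv$ is not parallel to $v$, while $Jv$ can be any vector orthogonal to $v$.
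Thus $\delta\det X=x_{2}x_{3}\,v^{T}\delta X\,v$ is nonzero for a suitable boost.

\emph{Rank one.}
Let $\Pi=\ker X$ have the unit normal $n$, and let $\beta$ be the projection of $Wn$ onto $\Pi$.
By ($\ast$), $\beta\neq0$.
For $j\in\Pi$ and $J=nj^{T}-jn^{T}$, Eq.~(\ref{eq:dX}) gives
\begin{displaymath}
\delta X|_{\Pi}=\beta j^{T}+j\beta^{T},
\end{displaymath}
which is injective in $j$.
Nearby frames have rank one only if the Schur complement
$X_{\Pi\Pi}-X_{\Pi n}X_{n\Pi}/X_{nn}$ vanishes.
Its differential is $\delta X|_{\Pi}$ and thus has rank at least two.
The frames of rank one hence form a closed set that is locally contained in submanifolds of
codimension two.
Its complement in the connected manifold $SO(3,\mathbb{C})$ is dense and path-connected.

\emph{A negative direction.}
Since $P$ is not a multiple of the unit matrix, there is a complex vector $\nu$ with
$\nu^{T}\nu=0$ and $\nu^{T}P\nu\neq0$.
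Normalize it by $\nu^{T}\bar{\nu}=2$.
For complex $t\neq0$, the vector $\tfrac12(t\nu+\bar{\nu}/t)$ has unit square, and is thus the
first row of some $O$.
In that frame,
\begin{displaymath}
X_{11}=\tfrac14\re\big(t^{2}\,\nu^{T}P\nu\big)+O(1),\qquad|t|\to\infty,
\end{displaymath}
which is negative for a suitable $t$.

A frame with $X$ positive definite can now be joined to a frame with $X_{11}<0$ by a path that avoids rank one.
At the first point where definiteness is lost, $X$ is positive semidefinite of rank two.
This is the frame used in Sec.~\ref{sec:fronts}.

\section{\label{app:goursat}SOLUTIONS THAT VANISH ON ONE SIDE OF A CHARACTERISTIC}
The construction is the classical one through a Goursat problem~\cite{hoermander63,wagschal79}.
It is given here in the form needed for systems.
Consider a square linear second-order system for $U$ with real-analytic coefficients.
Let the real covector $k$ be a simple zero, at $p$, of the determinant $d(x,k)$ of its principal symbol.
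By the Cauchy-Kovalevskaya theorem, there is an analytic $u$ with $d(x,\dd u)=0$ near $p$,
$u(p)=0$, and $\dd u(p)=k$.

Use $u$ as a coordinate, with $p$ the origin.
As the zero is simple, the coefficient matrix of $\partial_{u}^{2}$ has corank one.
Analytic linear changes of the equations and of the unknowns bring it to the form
$\diag(1,\ldots,1,0)$.
Write $U=(U_{1},U_{2})$, with $U_{2}$ the last component.
In the last equation, the terms $\partial_{u}\partial_{j}U_{2}$ have coefficients proportional
to $\partial d/\partial k_{j}$.
They define a nonzero vector field tangent to the level sets of $u$.
Choose coordinates $(u,s,y^{1},y^{2})$ in which this field is $\partial_{s}$.
After eliminating $\partial_{u}\partial_{s}U_{2}$ from the other equations, the system reads
\begin{equation}\label{eq:goursat}
\big(\partial_{u}^{2}U_{1},\;\partial_{u}\partial_{s}U_{2}\big)=\mathcal{A}U.
\end{equation}
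Each term of $\mathcal{A}$ has order at most two and contains at most one $\partial_{u}$,
and $\partial_{u}\partial_{s}U_{2}$ does not occur.

With $\partial^{-1}$ denoting integration from zero, set
\begin{displaymath}
U_{1}=\partial_{u}^{-2}\rho_{1},\qquad U_{2}=u^{n}+\partial_{u}^{-1}\partial_{s}^{-1}\rho_{2}.
\end{displaymath}
Equation~(\ref{eq:goursat}) becomes $\rho=\mathcal{B}\rho+\mathcal{A}(0,u^{n})$.
The entries of $\mathcal{B}$ are finite sums of analytic functions times operators
$\partial^{\alpha}\partial^{-\beta}$ with $|\alpha|\le|\beta|=2$.
Give a multi-index the weight $[\gamma]=3\gamma_{u}+2\gamma_{s}+\gamma_{1}+\gamma_{2}$.
For the terms acting on $\rho_{1}$ one has $[\beta]=6$ and $[\alpha]\le5$.
For those acting on $\rho_{2}$ one has $[\beta]=5$ and $[\alpha]\le4$.

For $\lambda\geq1$, consider the Banach space of power series with finite norm
\begin{displaymath}
\|\rho\|=\sup_{\gamma}\frac{(|\gamma|+1)^{2}\,|\partial^{\gamma}\rho(0)|}{|\gamma|!\;\lambda^{[\gamma]}}.
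\end{displaymath}
Its elements converge near the origin.
Three estimates hold.
\begin{enumerate}
\item An analytic function has finite norm for large $\lambda$, and this norm does not increase with $\lambda$.
\item Leibniz's rule and
$\sum_{j=0}^{l}(j+1)^{-2}(l-j+1)^{-2}\le C_{0}(l+1)^{-2}$ give
$\|\rho\rho^{\prime}\|\le C_{0}\|\rho\|\|\rho^{\prime}\|$, with $C_{0}$ independent of $\lambda$.
\item The derivative $\partial^{\gamma}$ of $\partial^{\alpha}\partial^{-\beta}\rho$ at the origin
is either $\partial^{\gamma+\alpha-\beta}\rho(0)$ or zero.
Hence $\|\partial^{\alpha}\partial^{-\beta}\rho\|\le9\lambda^{[\alpha]-[\beta]}\|\rho\|
\le9\|\rho\|/\lambda$.
\end{enumerate}
Thus $\mathcal{B}$ is a contraction for large $\lambda$, and an analytic solution $\rho$ exists.

The series divisible by $u^{n-1}$ form a closed subspace that contains $\mathcal{A}(0,u^{n})$
and is preserved by $\mathcal{B}$.
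It therefore contains $\rho$.
Consequently $U_{1}=O(u^{n+1})$ and $U_{2}=u^{n}[1+O(s)]$.
At $p$, the coefficient of $u^{n}$ in $U$ spans the kernel of the principal symbol.
For $n\geq3$, replacing $U$ by zero in $u<0$ gives the required solution of class $C^{n-1}$.

\end{document}
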